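# The Szlenk index of unconditional and continuous sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooker determined the Szlenk index of a $c_0$- or $\ell_p$-direct sum of operators from the $\varepsilon$-Szlenk indices of the summands. For sums over a general unconditional basis, Causey obtained an upper bound. We determine the index exactly for every such sum, allowing different bases in the domain and the range. We deduce a closed formula for $\operatorname{Sz}(E(X))$ and characterise the spaces $E$ for which Brooker's criterion holds. For continuous $\ell_p$-sums we prove that $\operatorname{Sz}(L_p(X))$ always equals the weak\* dentability index of $X$.

## 1. Introduction

Scalars are real. Complex spaces are covered by passing to the underlying real spaces. No separability is assumed.

For a weak\* compact set $K\subset X^*$, let $s_\varepsilon(K)$ be what remains after removing all relatively weak\* open subsets of diameter at most $\varepsilon$. Iterate this derivation, taking intersections at limit ordinals. Let $\operatorname{Sz}_\varepsilon(K)$ be the least $\xi$ with $s^\xi_\varepsilon(K)=\emptyset$, or $\infty$ if there is none, and put $\operatorname{Sz}(K)=\sup_\varepsilon \operatorname{Sz}_\varepsilon(K)$. For convex $K$, removing only weak\* open slices gives the derivation $\partial_\varepsilon$ and the dentability indices $\operatorname{Dz}_\varepsilon(K)$ and $\operatorname{Dz}(K)$. By compactness, $\operatorname{Sz}_\varepsilon(K)$ and $\operatorname{Dz}_\varepsilon(K)$ are never limit ordinals.

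The indices of an operator $T:X\to Y$ are those of $T^*B_{Y^*}$. The indices of a space are those of its identity. An operator is Asplund exactly when $\operatorname{Sz}(T)<\infty$. In that case $\operatorname{Sz}(T)$ is a power of $\omega$. If $S$ factors through $T$, then $\operatorname{Sz}(S)\le \operatorname{Sz}(T)$. See [B1, B2] for these facts.

### Previous results

Brooker [B1, Theorem 2.10] proved the following. If $T$ is the $c_0$-sum or $\ell_p$-sum ($1<p<\infty$) of uniformly bounded operators $T_\lambda$, and $\alpha>0$, then
$$
\operatorname{Sz}(T)\le\omega^\alpha\iff \sup_\lambda \operatorname{Sz}_\varepsilon(T_\lambda)<\omega^\alpha\ \text{ for every }\varepsilon>0. \tag{$\mathrm B_\alpha$}
$$
For a general space $E$ with a 1-unconditional basis, the best result I know is Causey's inequality
$$
\operatorname{Sz}\Big(\big(\textstyle\bigoplus_\lambda X_\lambda\big)_E\Big)\le\big(\sup_\lambda \operatorname{Sz}(X_\lambda)\big)\cdot \operatorname{Sz}(E). \tag{1}
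$$
See [C1, Theorem 5.14], and [C2, Theorem 5.2] for an extension to weak\* compact sets without separability. Finer invariants, such as summability and power type, have been studied for special classes of sums in [DK, C4]. We do not consider those invariants here.

For continuous sums with $1<p<\infty$, it is known that
$$
\operatorname{Sz}(X)\le \operatorname{Dz}(X)\le \operatorname{Sz}(L_p(X))\le\omega\cdot \operatorname{Sz}(X). \tag{2}
$$
The middle inequality is due to Lancien [L2]. The last is due to Hájek and Schlumprecht [HS] for countable indices, and to Causey [C3] in general and for operators. The equality $\operatorname{Dz}(X)=\operatorname{Sz}(L_2(X))$ was known for superreflexive spaces and for $C(K)$ with $K$ countable [HLP]. When $\operatorname{Sz}(X)=\operatorname{Dz}(X)=\omega^n$ with $2\le n<\omega$, (2) leaves two possible values for $\operatorname{Sz}(L_p(X))$.

### New results

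Let $E$ and $F$ have normalised 1-unconditional bases $(e_\lambda)_{\lambda\in\Lambda}$ and $(f_\lambda)_{\lambda\in\Lambda}$. Let
$$T=\textstyle\bigoplus_\lambda T_\lambda:\big(\bigoplus_\lambda X_\lambda\big)_E\to\big(\bigoplus_\lambda Y_\lambda\big)_F$$
be bounded. After scaling and deleting zero summands, we may assume that $\|T\|\le1$ and that every $T_\lambda\neq0$.

Define $D:E\to F$ by $De_\lambda=\|T_\lambda\|f_\lambda$, so that $\|D\|=\|T\|$. Each $T_\lambda$ factors through $T$. So does $D$: use unit vectors $x_\lambda$ and functionals $y^*_\lambda$ of norm at most 2 with $y_\lambda^*(T_\lambda x_\lambda)=\|T_\lambda\|$. We therefore assume that $D$ and all $T_\lambda$ are Asplund, since otherwise $\operatorname{Sz}(T)=\infty$.

A *block* is a nonzero, finitely supported vector $u\ge0$ in $B_E$. For $\delta>0$, define ordinal weights by
$$
w_\delta(\lambda)+1=\operatorname{Sz}_\delta(T_\lambda/\|T_\lambda\|),\qquad w_\delta(u)=\min_{\lambda\in\operatorname{supp}u}w_\delta(\lambda).
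$$
Let $H_\delta$ be the tree of finite sequences $(u_1,\dots,u_n)$, $n\ge0$, of disjointly supported blocks such that $\|Dv\|>\delta$ for all $v\in\operatorname{conv}\{u_1,\dots,u_n\}$. We shall see that $H_\delta$ has no infinite branch. So, with $\sup\emptyset=0$, we may define recursively
$$
\rho_\delta(s)=\sup\{\rho_\delta(s^\frown u)+w_\delta(u): s^\frown u\in H_\delta\},\qquad \rho_\delta=\rho_\delta(\emptyset).
$$
This is a weighted, disjointly supported version of Bourgain's $\ell_1$-index (compare [AJO]). It depends on the summands only through their norms and their $\varepsilon$-Szlenk indices.

**Theorem A.** *For every ordinal $\alpha$,*
$$\operatorname{Sz}(T)\le\omega^\alpha\iff \operatorname{Sz}(D)\le\omega^\alpha\ \text{ and }\ \rho_\delta<\omega^\alpha\text{ for every }\delta>0.$$
*Thus $\operatorname{Sz}(T)$ is the least power of $\omega$ that is at least $\operatorname{Sz}(D)$ and exceeds every $\rho_\delta$.*

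Write $E(X)$ for the $E$-sum of copies of $X$. Write an ordinal $\alpha>0$ as $\omega^{\theta_1}+\dots+\omega^{\theta_k}$ with $\theta_1\ge\dots\ge\theta_k$. Put $\theta=\theta_k$, and let $\alpha^-$ be the sum of the first $k-1$ terms, so that $\alpha=\alpha^-+\omega^\theta$.

**Corollary B.** *Let $E\ne0$ be an Asplund space with a 1-unconditional basis. Let $\operatorname{Sz}(E(\ell_2))=\omega^\beta$, and let $\alpha=\alpha^-+\omega^\theta$ be as above.*

1. *If $\operatorname{Sz}(X)=\omega^\alpha$, then $\operatorname{Sz}(E(X))=\omega^{\alpha^-+\max\{\omega^\theta,\beta\}}$.*
2. *The criterion $(\mathrm B_\alpha)$ holds for all $E$-sums of uniformly bounded operators if and only if $\beta\le\omega^\theta$.*
3. *It holds for all such sums and all $\alpha>0$ if and only if $E$ does not contain the spaces $\ell_1^n$ uniformly on disjointly supported vectors.*

Part 3 contains Brooker's theorem. For an example where (1) is strict, let $\mathcal T$ be Tsirelson's space, for which $\operatorname{Sz}(\mathcal T)=\omega^\omega$ [OSZ]. By (1), $\beta=\omega$ when $E=\mathcal T$. Part 1 gives $\operatorname{Sz}(\mathcal T(\mathcal T))=\omega^\omega$, whereas (1) gives only the bound $\omega^{\omega\cdot2}$.

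For continuous sums, let $L_p(T):L_p(\nu;X)\to L_p(\nu;Y)$ denote the pointwise action of $T:X\to Y$.

**Theorem C.** *Let $\nu$ be a nonatomic probability measure and let $1<p<\infty$. For every operator $T$,*
$$\operatorname{Sz}(L_p(T))=\operatorname{Dz}(L_p(T))=\operatorname{Dz}(T).$$
*In particular, $\operatorname{Sz}(L_p(X))=\operatorname{Dz}(L_p(X))=\operatorname{Dz}(X)$ for every Banach space $X$.*

**Corollary D.** *For $\ell_p$-sums with $1<p<\infty$ and every $\alpha>0$, the criterion $(\mathrm B_\alpha)$ also holds with $\operatorname{Dz}$ and $\operatorname{Dz}_\varepsilon$ in place of $\operatorname{Sz}$ and $\operatorname{Sz}_\varepsilon$.*

## 2. Rank functions

We write $\#$ for the natural (Hessenberg) sum of ordinals, which was used for Szlenk estimates in [C2]. It is strictly increasing in each variable, and the ordinals below a power of $\omega$ are closed under it. If $\xi=\mu\xi'+\xi''$ with $\xi''<\mu$, we write $\xi'=\lfloor\xi/\mu\rfloor$.

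Let $\Omega$ be a topological space with a pseudometric $d$, not necessarily continuous. An ordinal-valued function $r$ on $\Omega$ is *usc* if every $z$ has a neighbourhood $U$ on which $r\le r(z)$. It is an *$\varepsilon$-rank* if $U$ can be chosen so that, in addition,
$$z'\in U,\quad r(z')=r(z)\quad\Longrightarrow\quad d(z,z')\le\varepsilon.$$
A rank is *below $\mu$* if all its values are less than $\mu$. Ranks restrict to subsets. If $d\le\varepsilon$ everywhere, then $0$ is an $\varepsilon$-rank. Unless stated otherwise, subsets of dual spaces carry the weak\* topology and the norm metric.

**Lemma 1.**

(a) *If $K$ is weak\* compact and $\operatorname{Sz}_\varepsilon(K)<\infty$, then $K$ has an $\varepsilon$-rank below $\operatorname{Sz}_\varepsilon(K)$. Conversely, if $K$ has an $\varepsilon$-rank below $\mu$, then $\operatorname{Sz}_{2\varepsilon}(K)\le\mu$.*

(b) *If $r_i$ is an $\varepsilon_i$-rank for $d_i$ and $d\le d_1+\dots+d_n$, then $r_1\#\cdots\# r_n$ is a $(\sum_i\varepsilon_i)$-rank for $d$.*

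(c) *Let $Q$ be a continuous, 1-Lipschitz map from a compact space $\Omega$ onto a Hausdorff space $\Omega'$. If $\Omega$ has an $\varepsilon$-rank below $\mu$, then so does $\Omega'$.*

(d) *Let $g$ be usc on $\Omega$. Suppose every $z$ has an open neighbourhood $U$ such that $U\cap\{g=g(z)\}$ has an $\varepsilon$-rank below $\mu$. Then $\Omega$ has an $\varepsilon$-rank of the form $\mu g+r$ with $r<\mu$.*

*Proof.* (a) The function $r(z)=\max\{\xi:z\in s_\varepsilon^\xi(K)\}$ is an $\varepsilon$-rank. Conversely, for any $\varepsilon$-rank $r$, induction on $\xi$ gives $s_{2\varepsilon}^\xi(K)\subset\{r\ge\xi\}$.

(b) Near $z$ we have $r_i\le r_i(z)$ for every $i$. Equality of the natural sums then forces equality for every $i$.

(c) Let $R(y)$ be the maximum of $r$ on the compact fibre $Q^{-1}(y)$. For each $z$ in this fibre, choose an open set $U_z$ as in the definition of a rank. Then $V=\Omega'\setminus Q(\Omega\setminus\bigcup_zU_z)$ is a neighbourhood of $y$. Let $y'\in V$, and let $z'$ maximise $r$ on $Q^{-1}(y')$. Then $z'\in U_z$ for some $z\in Q^{-1}(y)$, so
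$$R(y')=r(z')\le r(z)\le R(y).$$
If $R(y')=R(y)$, then $d(y,y')\le d(z,z')\le\varepsilon$.

(d) Each level set of $g$ is covered by relatively open sets $V_i$ carrying $\varepsilon$-ranks $r_i<\mu$. Put $r(z)=\min\{r_i(z):z\in V_i\}$. If $i$ attains this minimum, then $r(z')\le r_i(z')\le r_i(z)=r(z)$ for $z'$ near $z$ in the level set. Hence $r$ is an $\varepsilon$-rank on each level set. At points near $z$ outside its level set, $g$ is strictly smaller, and therefore so is $\mu g+r$. ∎

## 3. Proof of Theorem A

### 3.1. The dual set

Identify $E^*$ with a space of scalar families. The dual of $(\bigoplus X_\lambda)_E$ consists of the families $(x_\lambda)$ with $x_\lambda\in X_\lambda^*$ and $(\|x_\lambda\|)\in E^*$, normed accordingly. On bounded sets, weak\* convergence is coordinatewise weak\* convergence. Put
$$
A=\{D^*b:b\in B_{F^*},\ b\ge0\},\qquad K_\lambda=\|T_\lambda\|^{-1}T_\lambda^*B_{Y_\lambda^*},\qquad P=\prod_\lambda K_\lambda .
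$$
The set $A\subset B_{E^*}$ is weak\* compact and is closed under the restrictions $a\mapsto a1_N$, $N\subset\Lambda$. Let $K$ be the image of the dual unit ball under $T^*$. Then $K$ is the image of the compact space $\Omega=A\times P$ under the continuous map
$$(a,x)\mapsto a\cdot x=(a_\lambda x_\lambda)_\lambda.$$

Fix $\delta>0$, and write $w$ and $\rho(s)$ for $w_\delta$ and $\rho_\delta(s)$. For a sequence $s=(u_1,\dots,u_n)$ of disjointly supported blocks, let $\operatorname{supp}s$ be the union of the supports, and put
$$O_s=\{a\in A:a(u_i)>\delta\text{ for all }i\}.$$
This set is open in $A$. We have $s\in H_\delta$ if and only if $O_s\neq\emptyset$. For the nontrivial direction, separate $\operatorname{conv}\{Du_i\}$ from $\delta B_F$ and replace the separating functional by its modulus.

We will often use the following fact: for $a\in A$ and $c>0$, we have $\|a1_N\|>c$ exactly when $a(u)>c$ for some block $u$ supported in $N$.

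Suppose $H_\delta$ had an infinite branch $(u_i)$. By compactness, some $a\in A$ satisfies $a(u_i)\ge\delta$ for all $i$. The restrictions of $a$ to the sets $\bigcup_{i\in I}\operatorname{supp}u_i$, $I\subset\mathbb N$, form a $\delta$-separated weak\* Cantor set in $A$. This set is fixed by $s_{\delta/2}$, contradicting $\operatorname{Sz}(D)<\infty$. So $H_\delta$ has no infinite branch. In particular,
$$
\text{every }a\in A\text{ satisfies }\|a1_{\Lambda\setminus S}\|\le\delta\text{ for some finite }S\subset\Lambda. \tag{3}
$$

### 3.2. Necessity

We already know that $\operatorname{Sz}(D)\le \operatorname{Sz}(T)$. It remains to show that $\rho_\delta<\operatorname{Sz}_\varepsilon(T)$ for $\varepsilon=\delta^2/4$. Put
$$A_\xi=\{a\in A: a\cdot x\in s_\varepsilon^\xi(K)\text{ for all }x\in P\}.$$
These sets are compact and decreasing, $A_0=A$, and $A_\xi=\bigcap_{\eta<\xi}A_\eta$ for limit $\xi$.

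*Claim. Let $a\in A_\xi$, and let $u$ be a block with support $G$ and $a(u)\ge\delta$. Then $a1_{\Lambda\setminus G}\in A_{\xi+w(u)}$.*

We show by induction on $\eta$ that $a\cdot x\in s_\varepsilon^{\xi+\eta}(K)$ whenever $x\in P$ and $x_\lambda\in s_{\delta/2}^\eta(K_\lambda)$ for all $\lambda\in G$. The zero and limit cases are immediate.

Suppose $x_\lambda\in s_{\delta/2}^{\eta+1}(K_\lambda)$ for all $\lambda\in G$. Every neighbourhood of $x$ contains a point $x'$ with $x'_\lambda\in s_{\delta/2}^\eta(K_\lambda)$ and $\|x_\lambda-x'_\lambda\|>\delta/4$ for all $\lambda\in G$. Then $a\cdot x$ and $a\cdot x'$ both lie in $s_\varepsilon^{\xi+\eta}(K)$, and
$$\|a\cdot x-a\cdot x'\|\ge\sum_{\lambda\in G}a_\lambda u_\lambda\|x_\lambda-x_\lambda'\|>\varepsilon.$$
This proves the successor case.

If $y\in s_\delta^{w(\lambda)}(K_\lambda)$, then the inclusion $\frac12(K_\lambda-y)\subset K_\lambda$ shows that $0\in s_{\delta/2}^{w(\lambda)}(K_\lambda)$. So we may take $\eta=w(u)$ and $x_\lambda=0$ on $G$. This proves the claim.

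For $s=(u_i)\in H_\delta$, let $C_s=\{a\in A:a(u_i)\ge\delta\text{ for all }i\}$. We prove by well-founded induction that $C_s\cap A_{\rho(s)}\neq\emptyset$. This is clear when $s$ is terminal. If $s^\frown u\in H_\delta$, apply the claim to a point of $C_{s^\frown u}\cap A_{\rho(s^\frown u)}$. Since the supports are disjoint, we obtain
$$C_s\cap A_{\rho(s^\frown u)+w(u)}\neq\emptyset.$$
As $u$ varies, these compact sets are nested, and their intersection is $C_s\cap A_{\rho(s)}$. This completes the induction. Taking $s=\emptyset$ gives $s_\varepsilon^{\rho_\delta}(K)\ne\emptyset$, as required.

### 3.3. A local upper estimate

Fix $\delta$-ranks $r_\lambda\le w(\lambda)$ on the sets $K_\lambda$. For $z=(a,x)$ and $z'=(a',x')$ in $\Omega$, and $N\subset\Lambda$, put
$$r_\lambda(z)=r_\lambda(x_\lambda),\qquad d_N(z,z')=\|(a\cdot x-a'\cdot x')1_N\|.$$
Clearly
$$d_N(z,z')\le\|a1_N\|+\|a'1_N\|. \tag{4}$$
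If $S$ is finite, every $z$ has a neighbourhood whose points $z'$ satisfy $r_\lambda(z')\le r_\lambda(z)$ for all $\lambda\in S$, and
$$
d_S(z,z')\le2\delta+2\|a'1_\Delta\|,\qquad\text{where }\Delta=\{\lambda\in S:r_\lambda(z')<r_\lambda(z)\}. \tag{5}
$$
Indeed, we can arrange that $\|(a-a')1_S\|\le\delta$ and that $\|x_\lambda-x'_\lambda\|\le\delta$ on $S\setminus\Delta$. Then write $a\cdot x-a'\cdot x'=(a-a')\cdot x+a'\cdot(x-x')$. In particular,
$$r_S:=\#_{\lambda\in S}\,r_\lambda\ \text{ is a }2\delta\text{-rank for }d_S. \tag{6}$$

The next lemma is a finite form of Rosenthal's disjointification lemma.

**Lemma 2.** *Given $m,n\in\mathbb N$, there is $M\in\mathbb N$ with the following property. Let $a\in A$, and let $u_1,\dots,u_M$ be blocks supported in $N$ with $a(u_i)>2\delta$. Suppose each $\lambda$ lies in at most $m$ of their supports. Then there are $n$ disjointly supported blocks $v_i$, supported in $N$, with $a(v_i)>\delta$.*

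*Proof.* Put $c_{ij}=a(u_i1_{\operatorname{supp}u_j})$. Then $\sum_jc_{ij}\le m$ for each $i$. The average of $\sum_{i,j\in J,\,i\ne j}c_{ij}$ over the $n$-element sets $J\subset\{1,\dots,M\}$ is at most $n(n-1)m/(M-1)$. For large $M$, some $J$ therefore makes this sum at most $\delta$. For $i\in J$, let $v_i$ be the restriction of $u_i$ to the complement of $\bigcup_{j\in J\setminus\{i\}}\operatorname{supp}u_j$. ∎

For nonempty $A'\subset A$ and $N\subset\Lambda$, define the subtree
$$H(A',N)=\{s\in H_\delta:\operatorname{supp}s\subset N,\ O_s\cap A'\neq\emptyset\}.$$

**Lemma 3.** *Let $\mu$ be a power of $\omega$, and let $\kappa=\omega^{\omega^\theta}$ for some $\theta\ge0$. Suppose that $\sup_{\lambda\in N}w(\lambda)<\mu\kappa$, and that some function $h:H(A',N)\to[0,\kappa)$ strictly decreases under proper extension. Then $A'\times P$ has a $10\delta$-rank for $d_N$ below $\mu\kappa$.*

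*Proof.* Put $\gamma=h(\emptyset)$, the largest value of $h$.

*Case $\theta>0$.* Choose a power $\kappa_1<\kappa$ of $\omega$ with $\sup_Nw<\mu\kappa_1$. On $A'$, define the usc function
$$g(a)=\min\{h(s):s\in H(A',N),\ a\in O_s\}.$$
Fix $a_0\in A'$, let $s$ attain the minimum for $a_0$, and put $S=\operatorname{supp}s$. If $a\in A'\cap O_s$ and $g(a)=g(a_0)$, then $\|a1_{N\setminus S}\|\le\delta$. Otherwise an extension of $s$ would show that $g(a)<h(s)$.

By (4) and (6), $r_S$ is a $4\delta$-rank for $d_N$ on the corresponding set of pairs $(a,x)$. It is below $\mu\kappa_1$. Lemma 1(d) gives a $4\delta$-rank on $A'\times P$ below $\mu\kappa_1(\gamma+1)$. This is less than $\mu\kappa$, because the ordinals below $\kappa$ are closed under multiplication.

*Case $\theta=0$.* Now $\kappa=\omega$, $\gamma$ is finite, and $\sup_Nw<\mu m$ for some $m\in\mathbb N$.

Let $t=(u_1,\dots,u_L)$ be a sequence of blocks supported in $N$, not necessarily disjointly. Let $c_\lambda$ be the number of their supports that contain $\lambda$. Say that $z=(a,x)\in A'\times P$ *admits* $t$ if

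- $a(u_i)>2\delta$ for all $i$, and
- whenever $c_\lambda\ge1$, we have $c_\lambda\le m$ and $r_\lambda(z)<\mu\cdot(m+1-c_\lambda)$.

This is an open condition on $z$, and every $z$ admits the empty sequence. The tree $H(A',N)$ contains no sequence of length $\gamma+1$. By Lemma 2, all admitted sequences therefore have length less than some fixed $M$. Hence
$$g(z)=M-\max\{\text{length of }t: z\text{ admits }t\}$$
is usc.

Fix $z_0$ and a longest sequence $t$ that it admits. Let $S$ be the union of the supports in $t$. Let $Z$ be the set of points $z$ that admit $t$ and satisfy $g(z)=g(z_0)$. For $z=(a,x)\in Z$, put
$$G(z)=(N\setminus S)\cup\{\lambda\in S:r_\lambda(z)<\mu\cdot(m-c_\lambda)\}.$$
If a block $u$ supported in $G(z)$ had $a(u)>2\delta$, then $z$ would admit $t^\frown u$, which is impossible. Thus
$$\|a1_{G(z)}\|\le2\delta. \tag{7}$$
For $\lambda\in S$ and $z\in Z$, define $\tilde r_\lambda(z)<\mu$ by
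$$\max\{r_\lambda(z),\ \mu\cdot(m-c_\lambda)\}=\mu\cdot(m-c_\lambda)+\tilde r_\lambda(z),$$
and put $R=\#_{\lambda\in S}\,\tilde r_\lambda<\mu$.

Let $z\in Z$, and let $z'\in Z$ lie in the neighbourhood of $z$ given by (5). Then $R(z')\le R(z)$. If equality holds, then $\tilde r_\lambda(z')=\tilde r_\lambda(z)$ for all $\lambda\in S$, which forces $\Delta\subset G(z')$. In that case (5) and (7) give $d_S(z,z')\le6\delta$, while (4) and (7) give $d_{N\setminus S}(z,z')\le4\delta$.

So $R$ is a $10\delta$-rank for $d_N$ on $Z$. Lemma 1(d) gives a $10\delta$-rank on $A'\times P$ below $\mu\cdot(M+1)<\mu\omega$. ∎

### 3.4. Sufficiency

Assume that $\operatorname{Sz}(D)\le\omega^\alpha$ and $\rho_\delta<\omega^\alpha$. Write $\alpha=\omega^{\theta_1}+\dots+\omega^{\theta_k}$, with $k=0$ if $\alpha=0$. Put $\mu_0=1$ and $\mu_j=\mu_{j-1}\omega^{\omega^{\theta_j}}$, so that $\mu_k=\omega^\alpha$. Partition $\Lambda$ into
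$$
N_0=\{w=0\},\qquad N_j=\{\mu_{j-1}\le w<\mu_j\}\quad(1\le j\le k),\qquad N_\infty=\{w\ge\omega^\alpha\}.
$$
The number of pieces does not depend on $\delta$. For each piece $N$, we construct a rank for $d_N$ on $\Omega$ below $\omega^\alpha$.

**The piece $N_\infty$.** A block $u$ supported in $N_\infty$ with $(u)\in H_\delta$ would give $\rho_\delta\ge w(u)\ge\omega^\alpha$. So $\|a1_{N_\infty}\|\le\delta$ for all $a\in A$. By (4), the zero function is a $2\delta$-rank.

**The piece $N_0$.** Since $A\subset D^*B_{F^*}$, it has a $\delta$-rank $r_A$ below $\omega^\alpha$. Given $z=(a,x)$, use (3) to choose a finite $S\subset N_0$ with $\|a1_{N_0\setminus S}\|\le\delta$. For $\lambda\in S$ we have $r_\lambda\equiv0$, so $\|x_\lambda-x'_\lambda\|\le\delta$ for $z'$ near $z$. If $z'$ is near $z$ and $r_A(a')=r_A(a)$, then
$$d_{N_0}(z,z')\le\|a-a'\|+\|a\cdot(x-x')1_{N_0}\|\le4\delta.$$
Thus $(a,x)\mapsto r_A(a)$ is a $4\delta$-rank.

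**A piece $N=N_j$ with $1\le j\le k$.** Put $\mu=\mu_{j-1}$ and $\kappa=\omega^{\omega^{\theta_j}}$, so that $\mu_j=\mu\kappa$. Define usc functions on $A$ by
$$g_0(a)=\min\{\rho(s):a\in O_s\},\qquad g(a)=\lfloor g_0(a)/\mu_j\rfloor.$$
Fix $a_0\in A$, and let $s$ attain the minimum for $a_0$. Write $\rho(s)=\mu_j\xi+\tau$ with $\tau<\mu_j$. Put
$$S=\operatorname{supp}s,\qquad A'=O_s\cap\{g=\xi\}.$$

Let $t\in H(A',N\setminus S)$, and choose $a\in A'\cap O_t$. Then $a\in O_{s^\frown t}$, so $s^\frown t\in H_\delta$ and
$$\mu_j\xi\le g_0(a)\le\rho(s^\frown t)\le\rho(s).$$
Hence $\rho(s^\frown t)=\mu_j\xi+\sigma(t)$ for some $\sigma(t)\le\tau$. The recursion defining $\rho$ and left cancellation give
$$
\sigma(t^\frown u)+w(u)\le\sigma(t)\qquad\text{whenever }t^\frown u\in H(A',N\setminus S). \tag{8}
$$
Split $N$ into $N\cap S$ and the two sets
$$N'=\{\lambda\in N\setminus S:w(\lambda)\le\tau\},\qquad N''=\{\lambda\in N\setminus S:w(\lambda)>\tau\}.$$
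On $A'\times P$, each part has a rank below $\mu_j$.

- By (6), $r_{N\cap S}$ is a $2\delta$-rank for $d_{N\cap S}$. It is below $\mu_j$ because $w<\mu_j$ on $N$.
- By (8) with $t=\emptyset$, we have $\|a1_{N''}\|\le\delta$ for all $a\in A'$. So zero is a $2\delta$-rank for $d_{N''}$.
- Since $w\ge\mu$ on $N$, (8) shows that $h(t)=\lfloor\sigma(t)/\mu\rfloor<\kappa$ strictly decreases under extension. Lemma 3 gives a $10\delta$-rank for $d_{N'}$.

By Lemma 1(b), $A'\times P$ has a $14\delta$-rank for $d_N$ below $\mu_j$. By Lemma 1(d), $\Omega$ has a $14\delta$-rank for $d_N$ of the form $\mu_jg+r$ with $r<\mu_j\le\omega^\alpha$. This rank is below $\omega^\alpha$, because $\mu_jg\le g_0\le\rho_\delta<\omega^\alpha$.

**Conclusion.** The natural sum of the ranks for all the pieces is a $(14k+6)\delta$-rank for $d_\Lambda$ below $\omega^\alpha$. Lemma 1(c) and (a) now give
$$\operatorname{Sz}_{(28k+12)\delta}(T)\le\omega^\alpha.$$
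Since $\delta>0$ is arbitrary, Theorem A follows. ∎

## 4. Proof of Corollary B

Take $E=F$. Let $I_\delta$ be the ordinal obtained in place of $\rho_\delta$ when $D$ is the identity and every weight is set equal to 1. Let $h_\delta$ be the corresponding function on the tree. For now, define $\beta$ as the least ordinal with $I_\delta<\omega^\beta$ for all $\delta$. Then $\beta\ge1$. Part 1 applied to $X=\ell_2$, for which $\alpha=1$, will show that this agrees with the definition in the statement.

We make three observations.

First, $\operatorname{Sz}(E)\le\omega^\beta$. To see this, define $g(b)=\min\{h_\delta(s):|b|\in O_s\}$ on $B_{E^*}$. This function is usc, since $b\mapsto|b|$ is weak\* continuous on $B_{E^*}$. Let $s$ attain the minimum at $b$. Every $b'$ with $|b'|\in O_s$ and $g(b')=g(b)$ has norm at most $\delta$ off the finite set $\operatorname{supp}s$. So $g$ is a $3\delta$-rank bounded by $I_\delta$, and Lemma 1(a) applies.

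Second, suppose $\|D\|\le1$ and $w_\delta(u)\le W$ for every block occurring in $H_\delta$. Induction on the tree gives $\rho_\delta\le W\cdot I_\delta$. Equality holds if $D$ is the identity and all weights equal $W$.

Third, put $\gamma=\max\{\omega^\theta,\beta\}$. Then
$$W<\omega^\alpha\quad\Longrightarrow\quad W\cdot I_\delta<\omega^{\alpha^-+\gamma}. \tag{9}$$
Indeed, $W\le\omega^{\alpha^-+\zeta}n$ and $I_\delta\le\omega^{\beta'}n$ for some $\zeta<\omega^\theta$, $\beta'<\beta$ and $n\in\mathbb N$. The product is at most $\omega^{\alpha^-+\zeta+\beta'}n^2$, and $\zeta+\beta'<\zeta+\gamma=\gamma$.

*Part 1.* Here $D$ is the identity and $\rho_\delta=W_\delta I_\delta$, where $W_\delta+1=\operatorname{Sz}_\delta(X)$. Theorem A and the observations give $\operatorname{Sz}(E(X))\le\omega^{\alpha^-+\gamma}$.

Since $X$ embeds in $E(X)$, we can write $\operatorname{Sz}(E(X))=\omega^{\alpha^-+\eta}$ with $\eta\ge\omega^\theta$. For all small $\delta$ we have $W_\delta\ge\omega^{\alpha^-}$, so Theorem A gives
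$$\omega^{\alpha^-}I_\delta\le\rho_\delta<\omega^{\alpha^-+\eta}.$$
Thus $I_\delta<\omega^\eta$ for all small $\delta$, and hence for all $\delta$. So $\eta\ge\beta$, and $\eta=\gamma$.

*Part 2.* The forward implication of $(\mathrm B_\alpha)$ always holds, because $\operatorname{Sz}_\varepsilon(T_\lambda)\le \operatorname{Sz}_\varepsilon(T)$ and the latter is not a limit ordinal.

Suppose that $\beta\le\omega^\theta$, that $\|T\|\le1$, and that the right side of $(\mathrm B_\alpha)$ holds. A block $u$ with $\|Du\|>\delta$ has some $\lambda$ in its support with $\|T_\lambda\|>\delta$. Therefore
$$w_\delta(u)\le\sup_\lambda \operatorname{Sz}_{\delta^2}(T_\lambda)<\omega^\alpha.$$
The second observation and (9) give $\rho_\delta<\omega^\alpha$. Also $\operatorname{Sz}(D)\le \operatorname{Sz}(E)\le\omega^\beta\le\omega^\alpha$. Theorem A gives $\operatorname{Sz}(T)\le\omega^\alpha$.

Suppose instead that $\beta>\omega^\theta$. There is a space $X$ with $\operatorname{Sz}(X)=\omega^{\alpha^-+1}$ [B1, Proposition 2.16]. Then $\operatorname{Sz}_\varepsilon(X)<\omega^\alpha$ for all $\varepsilon$. But Part 1 gives $\operatorname{Sz}(E(X))=\omega^{\alpha^-+\beta}>\omega^\alpha$, so $(\mathrm B_\alpha)$ fails.

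*Part 3.* By Part 2, the criterion holds for all $\alpha>0$ exactly when $\beta=1$, that is, when every $I_\delta$ is finite. By unconditionality, this is the stated condition on $\ell_1^n$. ∎

## 5. Continuous sums

Fix $1<p<\infty$, and let $q$ be the conjugate exponent. In this section $B$ denotes the unit ball of the relevant dual space.

### 5.1. Chains of convex sets

A *body* is a weak\* compact convex set, possibly empty. An *$\varepsilon$-chain of length $\xi$* for a body $C$ is a decreasing family of bodies $(C_\zeta)_{\zeta\le\xi}$ such that

- $C_0=C$, $C_\xi=\emptyset$, and intersections are taken at limit ordinals;
- every body contained in $C_\zeta\setminus C_{\zeta+1}$ has diameter at most $\varepsilon$.

If $\operatorname{Dz}_\varepsilon(C)\le\xi$, then $C_\zeta=\partial_\varepsilon^\zeta(C)$ defines a $2\varepsilon$-chain of length $\xi$. Indeed, let $x,y$ lie in a body contained in $C_\zeta\setminus C_{\zeta+1}$. Their midpoint lies in a slice of $C_\zeta$ of diameter at most $\varepsilon$. That slice contains $x$ or $y$, so $\|x-y\|\le2\varepsilon$.

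The use of distance functions to derived sets in the next lemma comes from Lancien's renorming method [L1].

**Lemma 4.** *Let the nonempty body $C\subset B_{X^*}$ have an $\varepsilon$-chain of length $\mu m$, where $m\in\mathbb N$. Let $\eta>0$ and $\tau=\eta^2/(64m^2)$. There is a convex, weak\* lower semicontinuous function $\varphi:X^*\to[0,\infty)$, with $\varphi\le4m$ on $C$, that has the following property. For every weak\* continuous affine function $\ell\le\varphi$, the body*
$$W=\{x\in C:\varphi(x)-\ell(x)\le\tau\}$$
*has an $(\varepsilon+\eta)$-chain of length $\mu$.*

*Proof.* Let $n\le m$ be least with $C_{\mu n}=\emptyset$. Put $\psi_k=\operatorname{dist}(\cdot,C_{\mu k})$ for $k<n$, and $\psi_n=\infty$. The sublevel set $\{\psi_k\le r\}=C_{\mu k}+rB$ is weak\* compact. Hence $\varphi=\sum_{k<n}\psi_k^2$ is convex and weak\* lower semicontinuous. Also $\varphi\le4m$ on $C$.

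We may assume $W\ne\emptyset$. For $x,y\in W$ and $k<n$, convexity gives
$$
\tfrac14\big(\psi_k(x)-\psi_k(y)\big)^2\le\tfrac12\big(\varphi(x)+\varphi(y)\big)-\varphi\big(\tfrac{x+y}2\big)\le\tau.
$$
So each $\psi_k$ with $k<n$ oscillates by at most $b=\eta/(4m)$ on $W$.

Fix $x\in W$. Let $k$ be least with $\psi_{k+1}(x)>\psi_k(x)+2b$, and put $r=\psi_k(x)+b$. Since $\psi_0(x)=0$, we have $r\le2bm=\eta/2$. Moreover $\psi_k\le r<\psi_{k+1}$ throughout $W$. The bodies
$$W_\zeta=W\cap(C_{\mu k+\zeta}+rB),\qquad\zeta\le\mu,$$
therefore satisfy $W_0=W$ and $W_\mu=\emptyset$. By compactness, they are given by intersections at limit ordinals.

Let $V\subset W_\zeta\setminus W_{\zeta+1}$ be a body. The body $V'=(V+rB)\cap C_{\mu k+\zeta}$ misses $C_{\mu k+\zeta+1}$, so its diameter is at most $\varepsilon$. Since $V\subset V'+rB$, we get $\operatorname{diam}V\le\varepsilon+\eta$. ∎

### 5.2. From chains to ranks

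In this subsection $\nu$ is any nonzero measure of total mass at most 1. Simple $X^*$-valued functions act on $L_p(\nu;X)$, and their norm as functionals is their $L_q$-norm.

Partitions are finite and consist of sets of positive measure. For $f\in L_p(\nu;X)^*$ and a partition $\pi$, let $f_\pi$ be the simple function whose value on $G\in\pi$ is the functional $x\mapsto f(1_Gx)/\nu(G)$. Each such value depends weak\* continuously on $f$. The map $f\mapsto f_\pi$ is the adjoint of conditional expectation. Hence $f_\pi\to f$ weak\* along refinement, and $\|f\|=\sup_\pi\|f_\pi\|$.

A *field* $\mathbf C$ is a simple function $t\mapsto C(t)$ whose values are nonempty bodies in $B_{X^*}$. Let $L(\mathbf C)$ be the weak\* closure in $L_p(\nu;X)^*$ of the set of its simple selections. If $f\in L(\mathbf C)$ and $\mathbf C$ is constant on the members of $\pi$, then $f_\pi$ is a selection of $\mathbf C$.

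We will use one more consequence of Lemma 1(b) and (c), applied to the addition map on $L\times\eta B$. For weak\* compact $L$,
$$
L\text{ has an }\varepsilon\text{-rank below }\mu\ \Longrightarrow\ L+\eta B\text{ has an }(\varepsilon+2\eta)\text{-rank below }\mu. \tag{10}
$$

**Proposition 5.** *Let $\alpha$ be an ordinal, $\mathbf C$ a field, and $\varepsilon,\eta>0$.*

(i) *If every $C(t)$ has an $\varepsilon$-chain of length $\omega^\alpha$, then $L(\mathbf C)$ has an $(\varepsilon+\eta)$-rank below $\omega^\alpha$.*

(ii) *If every $C(t)$ has an $\varepsilon$-chain of length $\omega^\alpha m$, then $L(\mathbf C)$ has an $(\varepsilon+\eta)$-rank below $\omega^\alpha M$, where $M\in\mathbb N$ depends only on $m$, $\eta$ and $p$.*

*Proof.* We use induction on $\alpha$, for all fields and all $\varepsilon,\eta,m$ simultaneously.

If $\alpha=0$, the hypothesis of (i) gives $\operatorname{diam}C(t)\le\varepsilon$ for all $t$. Then $\operatorname{diam}L(\mathbf C)\le\varepsilon$, and the zero rank works.

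If $\alpha>0$, then $\omega^\alpha$ is a limit ordinal. By compactness, the finitely many chains in (i) all reach the empty set by some stage $\omega^{\alpha'}m$ with $\alpha'<\alpha$. So (ii) for $\alpha'$ gives (i) for $\alpha$.

It remains to deduce (ii) from (i) for the same $\alpha$. It suffices to obtain the constant $\varepsilon+4\eta$. Apply Lemma 4 to each of the finitely many bodies $C(t)$, obtaining functions $\varphi_t$ and a common $\tau$. Choose $\sigma>0$ with $2(2\sigma/\tau)^{1/q}\le\eta$. On $L(\mathbf C)$, define
$$\Phi(f)=\sup_\pi\int\varphi_t(f_\pi(t))\,d\nu(t),$$
where $\pi$ ranges over the partitions on whose members $\mathbf C$ is constant. The function $\Phi$ is weak\* lower semicontinuous and takes values in $[0,4m]$. So the integer-valued function $g=\lfloor(4m-\Phi)/\sigma\rfloor$ is usc.

Fix $f^0\in L(\mathbf C)$. Choose a partition $\pi_0$ for which the integral exceeds $\Phi(f^0)-\sigma/2$. By the Hahn–Banach theorem, there are weak\* continuous affine functions $\ell_t\le\varphi_t$, constant in $t$ on each member of $\pi_0$, such that
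$$(\varphi_t-\ell_t)(f^0_{\pi_0}(t))<\min\{\tau,\sigma/2\}.$$
The sets $W(t)=\{x\in C(t):(\varphi_t-\ell_t)(x)\le\tau\}$ are nonempty and form a field $\mathbf W$. By Lemma 4 and (i), $L(\mathbf W)$ has an $(\varepsilon+2\eta)$-rank below $\omega^\alpha$.

The function $\Psi(f)=\int\ell_t(f_{\pi_0}(t))\,d\nu$ is weak\* continuous. Thus $U=\{\Psi>\Phi(f^0)-\sigma\}$ is an open neighbourhood of $f^0$ in $L(\mathbf C)$. Let $f\in U$ satisfy $g(f)=g(f^0)$, so that $\Phi(f)<\Phi(f^0)+\sigma$. Since each $\ell_t$ is affine, every $\pi$ refining $\pi_0$ satisfies
$$\int(\varphi_t-\ell_t)(f_\pi(t))\,d\nu\le\Phi(f)-\Psi(f)\le2\sigma.$$
The integrand is nonnegative, so $f_\pi(t)\in W(t)$ outside a set of measure at most $2\sigma/\tau$. Changing $f_\pi$ on that set produces a simple selection of $\mathbf W$ within distance $\eta$ of $f_\pi$. Passing to the weak\* limit gives $f\in L(\mathbf W)+\eta B$.

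By (10), $U\cap\{g=g(f^0)\}$ has an $(\varepsilon+4\eta)$-rank below $\omega^\alpha$. Lemma 1(d) finishes the proof, with $M=\lfloor4m/\sigma\rfloor+1$. ∎

### 5.3. Uniform comparison of the indices

**Proposition 6.** *Let $\nu$ be a nonatomic probability measure, and let $T:X\to Y$ satisfy $\|T\|\le1$.*

(a) $\operatorname{Dz}_{2\varepsilon}(T)\le \operatorname{Sz}_\varepsilon(L_p(T))$.

(b) *If $\operatorname{Dz}_\varepsilon(T)\le\omega^\alpha m$, then $\operatorname{Sz}_{10\varepsilon}(L_p(T))\le\omega^\alpha M'$, where $M'\in\mathbb N$ depends only on $m$, $\varepsilon$ and $p$.*

*Proof.* (a) This is Lancien's argument [L2]. For a body $C\subset B_{X^*}$, write $L(C)$ for the set associated with the constant field, with $L(\emptyset)=\emptyset$. By separation, every $x\in\partial_{2\varepsilon}(C)$ lies in the weak\* closed convex hull of $\{y\in C:\|y-x\|>\varepsilon\}$.

Let $f$ be a simple selection of $\partial_{2\varepsilon}(C)$, and consider a weak\* neighbourhood of $f$ in $L(C)$. We may assume that it is determined by finitely many simple functions. Choose a partition on whose members these functions and $f$ are constant. On each member $G$, approximate the value $x$ of $f$ in the weak\* topology by a convex combination $\sum_j t_jy_j$ with $y_j\in C$ and $\|y_j-x\|>\varepsilon$. Split $G$ in the proportions $t_j$, and assign the values $y_j$ to the parts.

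This gives a selection $f'$ of $C$ in the chosen neighbourhood with $\|f-f'\|>\varepsilon$. Hence $L(\partial_{2\varepsilon}(C))\subset s_\varepsilon(L(C))$. By transfinite induction,
$$L(\partial^\xi_{2\varepsilon}(C))\subset s_\varepsilon^\xi(L(C))\quad\text{for all }\xi.$$
For $C=T^*B_{Y^*}$ we have $L(C)\subset L_p(T)^*B$, and (a) follows.

(b) The body $C=T^*B_{Y^*}$ has a $2\varepsilon$-chain of length $\omega^\alpha m$. For a simple function $h\ge0$ with $\|h\|_q\le1$, let $L_h$ be the weak\* closure of the simple selections of $t\mapsto h(t)C$.

We first show that $L_h$ has a $3\varepsilon$-rank below $\omega^\alpha M$, where $M=M(m,\varepsilon,p)$ does not depend on $h$. This is trivial if $h=0$. Otherwise, consider the contraction
$$J:L_p(\nu;X)\to L_p(h^q\nu;X),\qquad Jz=h^{1-q}1_{\{h>0\}}z.$$
Its adjoint multiplies simple functions by $h$. So $J^*$ maps $L(C)$, formed over the measure $h^q\nu$, onto $L_h$. Proposition 5(ii) and Lemma 1(c) give the required rank.

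By uniform convexity of $L_q$, there is $\sigma=\sigma(\varepsilon,p)>0$ such that for $h,k\in B_{L_q}$,
$$
\|k\|_q\le\|h\|_q+2\sigma\ \text{ and }\ \big\|\tfrac{h+k}2\big\|_q\ge\|h\|_q-\sigma\quad\Longrightarrow\quad\|h-k\|_q\le\varepsilon. \tag{11}
$$
This is trivial when $\|h\|_q+2\sigma\le\varepsilon/2$. In the other case, divide by $\|h\|_q+2\sigma$ and apply the modulus of convexity.

Let $\Omega$ be the unit ball of $L_p(\nu;Y)^*$, with the pseudometric $d(f,f')=\|L_p(T)^*(f-f')\|$. As in [HL, B1], we stratify by the norm. The function $g(f)=\lfloor(1-\|f\|)/\sigma\rfloor$ is usc on $\Omega$.

Fix $f^0\in\Omega$. Choose $\pi_0$ so that $h(t)=\|f^0_{\pi_0}(t)\|$ satisfies $\|h\|_q>\|f^0\|-\sigma$. Choose $z$ in the unit ball of $L_p(\nu;Y)$, constant on the members of $\pi_0$, with $f^0(z)>\|h\|_q-\sigma$. Put
$$U=\{f\in\Omega:f(z)>\|h\|_q-\sigma\}.$$
Let $f\in U$ satisfy $g(f)=g(f^0)$. Let $\pi$ refine $\pi_0$, and put $k(t)=\|f_\pi(t)\|$. Then $\|k\|_q\le\|f\|\le\|h\|_q+2\sigma$, and
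$$
\big\|\tfrac{h+k}2\big\|_q\ge\int\tfrac{h(t)+k(t)}2\,\|z(t)\|\,d\nu\ge\tfrac12\big(f^0(z)+f(z)\big)>\|h\|_q-\sigma.
$$
By (11), $\|h-k\|_q\le\varepsilon$. Scale $f_\pi(t)$ down to norm $h(t)$ wherever $k(t)>h(t)$. This changes $f_\pi$ by at most $\varepsilon$ in norm, so $L_p(T)^*f_\pi\in L_h+\varepsilon B$. Passing to the limit gives $L_p(T)^*f\in L_h+\varepsilon B$.

By (10), $L_h+\varepsilon B$ has a $5\varepsilon$-rank below $\omega^\alpha M$. Composing this rank with $L_p(T)^*$ gives a $5\varepsilon$-rank for $d$ on $U\cap\{g=g(f^0)\}$. Lemma 1(d), (c) and (a) now give (b), with $M'=M(\lfloor1/\sigma\rfloor+1)$. ∎

### 5.4. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* We may assume $\|T\|=1$. Proposition 6(a) gives $\operatorname{Dz}(T)\le \operatorname{Sz}(L_p(T))$. For the reverse inequality, we may assume $\operatorname{Dz}(T)<\infty$.

We recall the standard argument that $\operatorname{Dz}(T)=\omega^\gamma$ for some $\gamma>0$. Let $C=T^*B_{Y^*}$. If $\partial_\varepsilon^\xi(C)$ is nonempty, it contains $0$ by symmetry and convexity. Since $C+x\subset2C$ for all $x\in C$, it follows that $C\subset\partial_\varepsilon^\xi(2C)$. Hence $\partial_\varepsilon^{\xi\cdot2}(2C)\ne\emptyset$, that is, $\partial_{\varepsilon/2}^{\xi\cdot2}(C)\neq\emptyset$. So the ordinals below $\operatorname{Dz}(T)$ are closed under addition, and $\operatorname{Dz}(T)$ is a power of $\omega$. It exceeds 1, because $0\in\partial_\varepsilon(C)$ for $\varepsilon<1$.

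Each $\operatorname{Dz}_\varepsilon(T)$ is a successor ordinal, so it is at most $\omega^\alpha m$ for some $\alpha<\gamma$ and $m\in\mathbb N$. Proposition 6(b) gives $\operatorname{Sz}_{10\varepsilon}(L_p(T))<\omega^\gamma$. Therefore $\operatorname{Sz}(L_p(T))=\operatorname{Dz}(T)$.

Finally, $L_p(L_p(T))$ is the pointwise action of $T$ over the nonatomic probability measure $\nu\otimes\nu$. Applying the equality just proved twice gives
$$\operatorname{Dz}(L_p(T))=\operatorname{Sz}(L_p(L_p(T)))=\operatorname{Dz}(T).\qquad ∎$$

*Proof of Corollary D.* Let $T$ be the $\ell_p$-sum of the $T_\lambda$, normalised so that $\|T\|\le1$. Then $L_p(T)$ is isometrically the $\ell_p$-sum of the operators $L_p(T_\lambda)$. By Theorem C and $(\mathrm B_\alpha)$, we have $\operatorname{Dz}(T)\le\omega^\alpha$ if and only if
$$\sup_\lambda \operatorname{Sz}_\varepsilon(L_p(T_\lambda))<\omega^\alpha\quad\text{for all }\varepsilon>0.$$
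Every ordinal below $\omega^\alpha$ is at most $\omega^{\alpha'}m$ for some $\alpha'<\alpha$ and $m\in\mathbb N$, and the bounds in Proposition 6 do not depend on the operator. So the displayed condition is equivalent to $\sup_\lambda \operatorname{Dz}_\varepsilon(T_\lambda)<\omega^\alpha$ for all $\varepsilon>0$. ∎

Corollary D fails for $c_0$-sums. The space $c_0$ is a $c_0$-sum of copies of $\mathbb R$, yet $\operatorname{Dz}(c_0)=\omega^2$ [HLP].

## References

[AJO] D. Alspach, R. Judd, E. Odell, *The Szlenk index and local $\ell_1$-indices*, arXiv:math/0009250.

[B1] P. A. H. Brooker, *Direct sums and the Szlenk index*, arXiv:1003.5708.

[B2] P. A. H. Brooker, *Asplund operators and the Szlenk index*, J. Operator Theory 68 (2012), 405–442.

[C1] R. M. Causey, *Concerning the Szlenk index*, arXiv:1501.06885.

[C2] R. M. Causey, *An alternate description of the Szlenk index with applications*, arXiv:1507.01993.

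[C3] R. M. Causey, *The Szlenk index of $L_p(X)$ and $A_p$*, arXiv:1701.06226.

[C4] R. M. Causey, *Concerning $q$-summable Szlenk index*, arXiv:1801.00033.

[DK] S. Draga, T. Kochanek, *Direct sums and summability of the Szlenk index*, arXiv:1511.07632.

[HL] P. Hájek, G. Lancien, *Various slicing indices on Banach spaces*, Mediterr. J. Math. 4 (2007), 179–190.

[HLP] P. Hájek, G. Lancien, A. Procházka, *Weak\* dentability index of spaces $C([0,\alpha])$*, arXiv:0901.0681.

[HS] P. Hájek, Th. Schlumprecht, *The Szlenk index of $L_p(X)$*, arXiv:1308.3629.

[L1] G. Lancien, *Dentability indices and locally uniformly convex renormings*, Rocky Mountain J. Math. 23 (1993), 635–647.

[L2] G. Lancien, *A survey on the Szlenk index and some of its applications*, RACSAM 100 (2006), 209–235.

[OSZ] E. Odell, Th. Schlumprecht, A. Zsák, *Banach spaces of bounded Szlenk index*, Studia Math. 183 (2007), 63–97.
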